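\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Go}{\widetilde G_0}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact soliton-like solutions and weak peakon-like asymptotics\\
for the modified Camassa--Holm equation\\
with variable coefficients and singular perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
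\maketitle

\begin{abstract}
We study solitary waves of the modified Camassa--Holm equation with variable coefficients and a small parameter $\e$ at the highest derivatives. Samoilenko, Brandolese and Samoilenko obtained formal soliton-like expansions for this equation, subject to one orthogonality condition on the coefficients at each order. We remove all these conditions and prove that the resulting expansions approximate exact smooth solutions, to every order, on a time interval independent of $\e$. We also determine the order of the largest initial perturbation that cannot cause wave breaking on this interval: it is $\e$.

For peakons there is a genuine obstruction. Peakon-like expansions that satisfy the equation across the crest exist to every order if and only if one explicit relation holds between the leading coefficients. If it fails, no Lipschitz weak solution follows the peakon profile.
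\end{abstract}

\section{Introduction}

Long waves in shallow water are modelled by several nonlinear dispersive equations with solitary waves, among them the Korteweg--de Vries (KdV) and Camassa--Holm (CH) equations. The CH equation \cite{CH} has two further features. Some of its solitary waves, the peakons, have a corner at the crest. Moreover, its smooth solutions may break, that is, develop an infinite slope in finite time \cite{CE,Br}. The modified Camassa--Holm (mCH) equation
\begin{equation}\label{mch}
u_t-u_{xxt}+3u^2u_x=2u_xu_{xx}+uu_{xxx}
\end{equation}
has both smooth and peaked solitary waves. An inhomogeneous medium with small dispersion leads to its variable-coefficient version (vcmCH),
\begin{equation}\label{vc}
a(x,t,\e)u_t-\e^2u_{xxt}+b(x,t,\e)u^2u_x-2\e^2u_xu_{xx}-\e^2uu_{xxx}=0 .
\end{equation}

The formal theory of solitons in slowly varying media began with KdV-type equations. There the soliton adjusts its parameters slowly and leaves a low shelf behind it \cite{KM,KN}. Maslov and Omel'yanov \cite{MO} developed this picture into a WKB scheme of arbitrary order.

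Equation \eqref{vc} was treated by Samoilenko, Brandolese and Samoilenko \cite{SBS}. Let $a_0,b_0$ be the coefficients at $\e=0$. The main terms in \cite{SBS} are an explicit soliton and an explicit peakon, both travelling along the curve $x=\varphi(t)$ given by
\begin{equation}\label{old}
\varphi'=6\,a_0(\varphi,t)/b_0(\varphi,t).
\end{equation}
Theorems 3--5 of that paper state that the $N$-th approximations leave a residual $O(\e^N)$. They leave three problems open.
\begin{itemize}
\item In the soliton case every order imposes a condition on the coefficients. If $a_0,b_0$ depend only on $x$, the first one is $35a_0'b_0=52a_0b_0'$, so a general medium is excluded.
\item A small residual does not imply that an exact solution exists nearby.
\item The peakon-like approximations satisfy the equation only away from the crest, and the decay of their corrections is a hypothesis.
\end{itemize}
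The same scheme has since been applied to the CH equation with variable coefficients \cite{SS}, again with orthogonality conditions and with accuracy measured by the residual.

Rigorous results on slowly varying solitons are available for KdV-type equations \cite{DS,Ho,Mu} and for the $abcd$ Boussinesq system \cite{LGM}. These equations are semilinear, so an $H^1$ bound suffices to continue a solution, and the errors obtained are fixed powers of the small parameter. Equation \eqref{vc} is quasilinear, and a solution that stays close to a soliton in $H^1$ can still break.

The aim of this paper is to settle the three problems above. The results are as follows.
\begin{enumerate}
\item Soliton-like expansions of every order exist with no compatibility condition on the coefficients (Theorem~\ref{T1}). We use the whole family of solitary waves, and \eqref{old} is replaced by a second-order equation.
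\item Data at distance $\delta$ from the $N$-th approximation, $N\ge1$, give a smooth solution that follows it up to time $\min\{T,\kappa\e/(\delta+\e^N)\}$. The order $\e/\delta$ is sharp (Theorem~\ref{T2}).
\item There are exact solutions on $[0;T]$ that have the full expansion, together with all their $x$-derivatives (Theorem~\ref{T3}).
\item Peakon-like expansions of every order, valid across the crest, exist if and only if one explicit relation holds. This relation is also necessary for an exact solution to follow the peakon (Theorem~\ref{T4}).
\end{enumerate}

Several tools are borrowed. The ansatz with a shelf and phase corrections follows \cite{MO}. The coercivity argument is that of \cite{GSS}; it was applied to the CH equation in \cite{CS} and to the negative solitary waves of \eqref{mch} in \cite{YTF}. Combining a corrected soliton with an energy estimate, and cutting off the shelf, follow \cite{MM,Mu}. Riccati inequalities for the slope go back to \cite{CH,CE}, and peaked waves of related equations are treated in the weak sense in \cite{NO}. What closes the argument here is that every characteristic crosses the soliton in time $O(\e)$, so the soliton amplifies the slope of a perturbation only by a bounded factor.

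Section 2 contains the definitions. In Section 3 we construct the soliton-like expansions, and in Section 4 we justify them. Section 5 deals with peakons.

\section{Main definitions and form of the asymptotic solutions}

Throughout the paper we assume:
\begin{itemize}
\item[(H)] The functions $a,b\in C^\infty(\R\times[0;T]\times[0;1])$ are bounded with all their derivatives, and $a,b\ge\gamma>0$.
\end{itemize}
Their Taylor coefficients in $\e$ are $a_j,b_j$. The case $b<0$ reduces to this one by the change $(x,u)\mapsto(-x,-u)$. The global bounds are needed for exact solutions. For the formal results on a compact set, which is the setting of \cite{SBS}, they can be arranged by changing the coefficients far away.

In the fast variables $y=x/\e$, $s=t/\e$, the left-hand side of \eqref{vc} multiplied by $\e$ is
\begin{equation}\label{N}
\cN(u)=au_s+bu^2u_y+\tfrac12(u_y^2)_y-(u_s+uu_y)_{yy}.
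\end{equation}
This expression is a distribution for every Lipschitz function $u$, and we use it to define weak solutions. We write $\|\cdot\|_k$ and $|\cdot|_k$ for the norms of $H^k(\R)$ and $W^{k,\infty}(\R)$ \emph{in the variable $y$}, and $\ip{\cdot}{\cdot}$ for the $L^2$ pairing. The letters $C,K$ and $\kappa$ denote large and small positive constants independent of $\e$. Estimates are uniform in $t$.

As in \cite{SBS}, $\Go$ is the space of smooth functions on $[0;T]\times\R$ all of whose derivatives decay faster than any power of the second variable $\tau$. Fix a smooth $\eta_-(\tau)$ equal to $1$ for $\tau\le-2$ and to $0$ for $\tau\ge-1$, and put $\eta_+(\tau)=\eta_-(-\tau)$. Let $\cT$ be the space of functions
\[
w+\eta_-p^-+\eta_+p^+,\qquad w\in\Go,
\]
where $p^\pm$ are polynomials in $\tau$ with coefficients smooth in $t$. A function belongs to $\Go$ or $\cT$ \emph{piecewise} if on each of the sets $\pm\tau>0$ it coincides with an element of that space.

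We look for approximations of the form
\begin{equation}\label{UN}
\begin{gathered}
U_N=Q(t,\tau)+\sum_{j=1}^N\e^j\bigl[w_j(t,\tau)+\eta_-(\tau)u_j^-(x,t)+\eta_+(\tau)u_j^+(x,t)\bigr],\\
\tau=\frac{x-\Phi_N(t)}{\e},\qquad \Phi_N=\varphi+\sum_{j=1}^N\e^j\varphi_j ,
\end{gathered}
\end{equation}
where $\varphi,\varphi_j$ are smooth, and $u_j^\pm$ are smooth and compactly supported in $x$.

\begin{definition}
The function \eqref{UN} is an \emph{asymptotic soliton-like solution of order $N$} if $Q,w_j\in\Go$, $u_j^+=0$, and $\|\cN(U_N)\|_k=O(\e^{N+1})$ for every $k$. It is a \emph{weak asymptotic peakon-like solution of order $N$} if $Q$ has a corner at $\tau=0$, the functions $Q,w_j$ are continuous and belong to $\Go$ piecewise, and $\|\cN(U_N)\|_{-1}=O(\e^{N+1})$.
\end{definition}

In the soliton case this gives the accuracy $O(\e^N)$ in \eqref{vc} that is considered in \cite{SBS}. Expanding \eqref{UN} in $\e$ at fixed $(x-\varphi)/\e$ then gives an asymptotic one-phase soliton-like function in the sense of \cite[Definition 1]{SBS}. In the peakon case we allow a background of size $O(\e)$, which is absent in \cite{SBS}.

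A prime denotes $\p_\tau$ on profiles and $d/dt$ on functions of $t$ alone. We put
\[
c=\varphi',\qquad \alpha=a_0(\varphi,t),\qquad \beta=b_0(\varphi,t),\qquad A_0=\alpha-\p_\tau^2 .
\]
For $u=v(t,\tau)$ with $\tau=(x-\Phi)/\e$, expression \eqref{N} becomes
\begin{equation}\label{R}
\cR(v,\Phi)=a(\e v_t-\Phi'v_\tau)+bv^2v_\tau+\tfrac12(v_\tau^2)_\tau-\bigl(\e v_t+(v-\Phi')v_\tau\bigr)_{\tau\tau},
\end{equation}
with $a,b$ evaluated at $(\Phi+\e\tau,t,\e)$. Substitute the formal series $v=Q+\sum_{j\ge1}\e^jv_j$ and $\Phi=\varphi+\sum_{j\ge1}\e^j\varphi_j$, and let $\cR_j$ be the coefficient of $\e^j$. The equation $\cR_0=0$ integrates to
\begin{equation}\label{prof}
(c-Q)Q''-\tfrac12Q'^2-c\alpha Q+\tfrac13\beta Q^3=0,\qquad
(c-Q)Q'^2=Q^2\bigl(c\alpha-\tfrac16\beta Q^2\bigr).
\end{equation}
For $j\ge1$ we have
\begin{equation}\label{Rj}
\cR_j=-\p_\tau\bigl[Lv_j+\varphi_j'A_0Q+\varphi_jg\bigr]+F_j,
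\end{equation}
where
\[
L=-\p_\tau(c-Q)\p_\tau+Q''+c\alpha-\beta Q^2,\qquad g=ca_{0x}Q-\tfrac13b_{0x}Q^3,
\]
and $F_j$ involves only terms of index less than $j$. Here and below $a_{0x},a_1,\dots$ are evaluated at $(\varphi(t),t)$. In particular,
\[
F_1=A_0Q_t-c(\tau a_{0x}+a_1)Q'+(\tau b_{0x}+b_1)Q^2Q'.
\]
Let $E=\frac12\int(\alpha Q^2+Q'^2)\,d\tau$. Since $\alpha'=a_{0t}+ca_{0x}$, integration by parts shows that $\ip{F_1}{Q}=0$ is equivalent to
\begin{equation}\label{mod}
\frac{dE}{dt}=\frac{a_{0t}}2\int Q^2\,d\tau+\frac{b_{0x}}4\int Q^4\,d\tau .
\end{equation}

\section{Constructing asymptotic soliton-like solutions}

\subsection{The main term and the phase function}

Let $c>0$, and let $\mu$ be a root of either sign of
\[
\mu^2=\frac{6\alpha}{\beta c},\qquad\text{with }\mu<1 .
\]
By \eqref{prof} there is an even solution $Q=Q(\tau;c,\alpha,\beta)$ with $Q(0)=\mu c$ that tends monotonically to $0$ as $|\tau|\to\infty$. It satisfies $c-Q\ge c\min\{1,1-\mu\}>0$. It is a homoclinic orbit of a saddle with exponents $\pm\sqrt\alpha$. Hence it is smooth in the parameters, and all its derivatives are $O(e^{-\kappa|\tau|})$ for any $\kappa<\sqrt\alpha$. The soliton of \cite{SBS} is the case $\mu=-1$, and its peakon is the limiting case $\mu=1$.

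Differentiating \eqref{prof} gives
\begin{equation}\label{LQ}
LQ'=0,\qquad LQ_c=-A_0Q,\qquad LQ_\alpha=-cQ,\qquad LQ_\beta=\tfrac13Q^3 .
\end{equation}

\begin{lemma}\label{L1}
There is $\mu_*\in(0.9;1)$ such that $E_c=\ip{A_0Q_c}{Q}>0$ if and only if $\mu<\mu_*$. In that case, locally uniformly in the parameters,
\begin{equation}\label{coer}
\ip{Lz}{z}+K\ip{z}{A_0Q}^2+K\ip{z}{Q'}^2\ge\kappa\|z\|_1^2,\qquad z\in H^1(\R).
\end{equation}
\end{lemma}

\begin{proof}
The profile is a critical point of $S=\int[\frac12(c-Q)Q'^2+\frac12c\alpha Q^2-\frac1{12}\beta Q^4]\,d\tau$, so $S_c=E$. By \eqref{prof} and the substitution $Q=\mu c\theta$,
\[
S=\int(c-Q)Q'^2\,d\tau=\frac{12\alpha^{3/2}c^2}{\beta}\int_0^1\theta\sqrt{1-\theta^2}\sqrt{1-\mu\theta}\,d\theta .
\]
Using $c\,\p_c\mu=-\mu/2$, we obtain
\begin{equation}\label{E}
E=\frac{3\alpha^{3/2}c}{\beta}\int_0^1\theta\sqrt{1-\theta^2}\,\frac{8-7\mu\theta}{\sqrt{1-\mu\theta}}\,d\theta,\qquad
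E_c=\frac{3\alpha^{3/2}}{4\beta}\int_0^1\theta\sqrt{1-\theta^2}\,h(\mu\theta)\,d\theta,
\end{equation}
where
\[
h(r)=\frac{32-54r+21r^2}{(1-r)^{3/2}},\qquad h'(r)=-\frac{3(7r^2-10r+4)}{2(1-r)^{5/2}}<0 .
\]
The last integral in \eqref{E} is therefore strictly decreasing in $\mu$. It is positive for $\mu\le0.9$ because $h(0.9)>0$. It tends to $-\infty$ as $\mu\to1$ because $h(r)\sim-(1-r)^{-3/2}$. This defines $\mu_*$.

The Sturm--Liouville operator $L$ has essential spectrum $[c\alpha;\infty)$, and $Q'$ has exactly one zero. So $L$ has one negative eigenvalue and its kernel is spanned by $Q'$. Let $E_c>0$, and let $z\ne0$ be orthogonal to $A_0Q$ and $Q'$. By \eqref{LQ}, $\ip{LQ_c}{Q_c}=-E_c<0$ and $\ip{LQ_c}{z}=0$. If $\ip{Lz}{z}\le0$, the form of $L$ would be non-positive on the three-dimensional span of $Q_c,Q',z$, which is impossible. Hence the form is positive on the orthogonal complement of $A_0Q,Q'$. It is the sum of a coercive form and a compact one, so it is coercive there. This implies \eqref{coer}.
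\end{proof}

Thus \eqref{mod} is a second-order differential equation for $\varphi$, with leading term $E_c\varphi''$.

\begin{definition}
An \emph{admissible phase} is a solution $\varphi$ of \eqref{mod} on $[0;T]$, for a fixed sign of $\mu$, such that $\varphi'>0$ and $\mu<\mu_*$ on $[0;T]$.
\end{definition}

\begin{remark}\label{glob}
Any initial position and speed with $\mu(0)<\mu_*$ give an admissible phase on some time interval, whatever the coefficients. If $\mu<0$ and $\sup_t|b_{0x}(\cdot,t)|\in L^1(\R)$, the phase exists on all of $[0;T]$. Indeed, $Q^2\le6\alpha c/\beta$, so \eqref{mod} gives $|E'|\le CE\bigl(1+\varphi'|b_{0x}(\varphi,t)|\bigr)$, and $\ln E$ stays bounded. By \eqref{E}, $E$ is comparable to $c+c^{3/4}$, so $\ln c$ stays bounded as well.
\end{remark}

\begin{remark}
For $\mu=-1$ we have $Q=-c\cosh^{-2}(\sqrt\alpha\,\tau/2)$, and
\[
E=\tfrac85c^2\alpha^{1/2},\qquad \int Q^2=\tfrac83c^2\alpha^{-1/2},\qquad \int Q^4=\tfrac{64}{35}c^4\alpha^{-1/2}.
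\]
So a solution of \eqref{old} also solves \eqref{mod} if and only if
\begin{equation}\label{minus}
\frac52\,\frac{\alpha'}{\alpha}-2\,\frac{\beta'}{\beta}=\frac56\,\frac{a_{0t}}{\alpha}+\frac{12}7\,\frac{c\,b_{0x}}{\beta}.
\end{equation}
For time-independent coefficients this is the relation $35a_0'b_0=52a_0b_0'$ of \cite{SBS}. That restriction therefore comes from requiring $\mu\equiv-1$.
\end{remark}

\subsection{Solvability of the linearized equation}

From now until the end of Section 4, $\varphi$ is an admissible phase.

\begin{lemma}\label{L2}
Let $F\in\cT$ and $\ip{F}{Q}=0$ for all $t$. Then the equation $\p_\tau Lv=F$ has a solution $v\in\cT$. If $F$ decays as $\tau\to+\infty$, then $v$ can be chosen to do so.
\end{lemma}

\begin{proof}
Let $\Psi\in\cT$ be a primitive of $F$, taken to decay at $+\infty$ if $F$ does. Then $\ip{\Psi}{Q'}=0$. The operator $cA_0$ is invertible on polynomials, and the coefficients of $L-cA_0$ belong to $\Go$. So there are polynomials $p^\pm$ such that
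\[
\Psi_0=\Psi-L(\eta_-p^-+\eta_+p^+)\in\Go ,
\]
with $p^+=0$ if $\Psi$ decays at $+\infty$. We still have $\ip{\Psi_0}{Q'}=0$.

The operator $L+\ip{\cdot}{Q'}Q'$ is an isomorphism $H^{k+2}\to H^k$ for all $k\ge0$ and depends smoothly on $t$. Applying its inverse to $\Psi_0$ gives $w\in C^\infty([0;T];H^\infty)$ with $Lw=\Psi_0$. Finally, $cA_0w=\Psi_0-(L-cA_0)w\in\Go$, and so $w\in\Go$.
\end{proof}

\subsection{The higher terms of the asymptotics}\label{higher}

We solve $\cR_j=0$ recursively, using $\varphi_j$ to satisfy the next orthogonality condition. Suppose that the terms of index less than $j$ have been chosen so that $\cR_0=\dots=\cR_{j-1}=0$ and $\ip{F_j}{Q}=0$. For $j=1$ this is \eqref{prof} and \eqref{mod}. By Lemma~\ref{L2} and \eqref{LQ}, for an arbitrary function $\varphi_j$ the equation $\cR_j=0$ has the solution
\begin{equation}\label{vj}
v_j=\widetilde v_j+\varphi_j'Y+\varphi_jZ,\qquad Y=Q_c,\quad Z=a_{0x}Q_\alpha+b_{0x}Q_\beta .
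\end{equation}
Here $\widetilde v_j\in\cT$ does not depend on $\varphi_j$, and $Y,Z$ are even in $\tau$. By induction, $F_j$ and $v_j$ decay at $+\infty$.

We claim that
\begin{equation}\label{phij}
\ip{F_{j+1}}{Q}=\ip{A_0Y}{Q}\,\varphi_j''+k_j(t)\varphi_j'+l_j(t)\varphi_j+m_j(t),
\end{equation}
with smooth $k_j,l_j,m_j$ independent of $\varphi_j$. Indeed, by \eqref{R}, $F_{j+1}$ is the sum of $A_0\p_tv_j$ and an expression that is polynomial in $\varphi_j,\varphi_j'$, $v_j$ and the $\tau$-derivatives of $v_j$. A product of two of these factors carries the power $\e^{2j}$. So for $j\ge2$ the expression is affine, and \eqref{phij} follows.

For $j=1$ there is also a part quadratic in $(\varphi_1,\varphi_1')$. It is obtained from \eqref{R} by deleting $\e v_t$, evaluating $a,b$ at $(\Phi,t,0)$, and putting $v=Q+\e(\varphi_1'Y+\varphi_1Z)$. This $v$ is even, and each remaining term of \eqref{R} has an odd number of $\tau$-derivatives. Hence the quadratic part is odd and orthogonal to $Q$. This proves the claim.

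Since $\ip{A_0Y}{Q}=E_c>0$, the condition $\ip{F_{j+1}}{Q}=0$ is a regular linear differential equation for $\varphi_j$. We solve it on $[0;T]$ with $\varphi_j(0)=\varphi_j'(0)=0$. This completes the induction.

\subsection{Prolongation from the discontinuity curve}\label{prolong}

Write $v_j=w_j+\eta_-p_j^-+\eta_+p_j^+$ with $w_j\in\Go$. At present $p_j^+=0$, but we keep both signs for use in Section 5. A polynomial that decays at infinity vanishes, so each series $p^\pm=\sum_{j\ge1}\e^jp_j^\pm$ satisfies $\cR(p^\pm,\Phi)=0$.

We now seek formal solutions $u^\pm=\sum_{j\ge1}\e^ju_j^\pm(x,t)$ of \eqref{vc} whose values at $x=\Phi$ equal $p^\pm|_{\tau=0}$. At order $j$ this means
\[
a_0\,\p_tu_j^\pm=f_j^\pm(x,t),\qquad u_j^\pm(\varphi(t),t)=\nu_j^\pm(t),
\]
where $f_1^\pm=0$ and the right-hand sides are known from the previous steps. As $\varphi'>0$, there is a solution
\[
u_j^\pm=\chi_j^\pm(x)+\int_0^t\frac{f_j^\pm}{a_0}(x,t')\,dt',\qquad \chi_j^\pm\in C_c^\infty(\R).
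\]
It is compactly supported in $x$ by induction. If $p^+=0$ we take $u^+=0$.

Substituting $x=\Phi+\e\tau$ in $u^\pm$ gives another series with polynomial coefficients that solves $\cR=0$. It has the same value as $p^\pm$ at $\tau=0$, and both series have zero leading term. If they differed, the first nonzero coefficient $p$ of the difference would satisfy $c\,\p_\tau A_0p=0$ and $p(t,0)=0$. For a polynomial this forces $p=0$. So the two series coincide.

All the terms of \eqref{UN} are now defined, and its expansion at fixed $(t,\tau)$ agrees with $Q+\sum\e^jv_j$ up to order $N$.

\begin{theorem}\label{T1}
Assume that:
\begin{enumerate}
\item the coefficients satisfy {\rm(H)};
\item $\varphi$ is an admissible phase.
\end{enumerate}
Then for every $N\ge0$ the function $U_N$ is an asymptotic soliton-like solution of \eqref{vc} of order $N$. Moreover, $\|U_{N+1}-U_N\|_k=O(\e^N)$ for every $k$.
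\end{theorem}

\begin{proof}
Let $u^\pm_{(N)}=\sum_{j=1}^N\e^ju_j^\pm$. The function $\cN(u^\pm_{(N)})$ is $O(\e^{N+2})$ with all its derivatives and is supported in a fixed interval of the $x$-axis. So its $H^k$ norms in $y$ are $O(\e^{N+3/2})$.

Every term of the difference $\cN(U_N)-\sum_\pm\eta_\pm\cN(u^\pm_{(N)})$ contains a rapidly decreasing factor: a derivative of $Q$ or $w_j$ (possibly of order zero), a derivative of $\eta_\pm$, or $\eta_\pm^m-\eta_\pm$. As a function of $(t,\tau)$, the difference is therefore smooth in $\e\ge0$ with values in $\Go$. Its Taylor coefficients up to order $N$ are $\cR_0,\dots,\cR_N$, which vanish. This proves the bound for $\cN(U_N)$.

The last assertion holds because the variables $\tau$ in $U_N$ and $U_{N+1}$ differ by $\e^N\varphi_{N+1}$, and the added term is $O(\e^{N+1/2})$ in $H^k$.
\end{proof}

\section{Exact soliton-like solutions}

\subsection{The Cauchy problem and the main statements}

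Let $A=a-\p_y^2$. By \eqref{N}, any function $u$ satisfies
\begin{equation}\label{nonloc}
u_s+uu_y=B(u)+A^{-1}\cN(u),\qquad B(u)=-A^{-1}\bigl[\tfrac12(u_y^2)_y+(bu^2-au)u_y\bigr].
\end{equation}
The operators $A^{-1}\colon H^{k-2}\to H^k$ are bounded uniformly in $\e$ and $s$. For $k\ge2$ the map $B$ is locally Lipschitz on $H^k$, and $\|B(u)\|_k\le C(|u|_1)\|u\|_k$. So the standard local theory \cite{Ka} applies, as it does for the CH equation. Each $u_0\in H^\infty$ gives a unique maximal solution of \eqref{vc}, smooth in time with values in $H^\infty$. It satisfies $\frac d{ds}\|u\|_k\le C(|u|_1)\|u\|_k$, and hence continues as long as $|u|_1$ stays bounded.

For $\cE(u)=\frac12\int(au^2+u_y^2)\,dy$ and smooth $u$, integration by parts gives
\begin{equation}\label{en}
\frac{d}{ds}\cE(u)=\frac12\int a_su^2\,dy+\frac14\int b_yu^4\,dy+\ip{\cN(u)}{u}.
\end{equation}

\begin{theorem}\label{T2}
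Let the assumptions of Theorem~\ref{T1} hold, and let $N\ge0$. There are positive constants $\e_0,\delta_0,\kappa,K,C$ such that the following holds for $0<\e\le\e_0$.
\begin{enumerate}
\item Let $u_0\in H^\infty$ and
\[
\delta=\|u_0-U_N|_{t=0}\|_1+|u_0-U_N|_{t=0}|_1\le\delta_0,\qquad d=\delta+\e^{\max\{N,1\}}.
\]
Then the solution of \eqref{vc} with datum $u_0$ is smooth for $0\le t\le\min\{T,\kappa\e/d\}$. On this interval there is a shift $\ell(t)$ of the variable $x$ such that
\begin{equation}\label{track}
|\ell(t)|+\bigl|u(\cdot,t)-U_N(\cdot-\ell(t),t)\bigr|_1\le Cd .
\end{equation}
With $|\cdot|_0$ in place of $|\cdot|_1$, this bound holds for all $t\in[0;T]$ for which the smooth solution exists.
\item There is $\psi\in C_c^\infty(\R)$ such that, for $K\e\le\delta\le\delta_0$, the solution with datum $U_N|_{t=0}+\delta\psi(x/\e)$ breaks at a time $t^*\le C\e/\delta<T$. That is, it stays bounded while its slope becomes unbounded.
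\end{enumerate}
\end{theorem}

For $N\ge2$, therefore, every perturbation smaller than a certain multiple of $\e$ gives a smooth solution on all of $[0;T]$, and a larger multiple of $\e$ can cause breaking. The case $N=0$ covers the uncorrected soliton as initial datum.

\begin{theorem}\label{T3}
Let the assumptions of Theorem~\ref{T1} hold. For all small $\e$ there is an exact solution $u^\e\in C^\infty([0;T];H^\infty)$ of \eqref{vc} such that, for all $N,k\ge0$,
\[
\sup_{t\in[0;T]}|u^\e-U_N|_k=O(\e^N),\qquad \e\to0 .
\]
\end{theorem}

\subsection{Shifted approximations}

Fix $\kappa_0=\frac12\sqrt\gamma\,\min\{1,\frac12\min_t c\}$ and put $\vartheta(s)=\e+e^{-\kappa_0s}$. Note that $\int_0^{T/\e}\vartheta\,ds\le C$. We work with an approximation $U=Q(t,\tau)+R$, $\tau=y-\Phi(t)/\e$, such that
\begin{equation}\label{hyp}
\|R\|_0\le C\e^{1/2},\qquad |R|_0+\|R_y\|_3+\|R_s\|_2\le C\e,\qquad \|\cN(U)\|_0\le\rho\,\vartheta(s).
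\end{equation}

If $N\ge1$, we take $U=U_N$, $\Phi=\Phi_N$ and $\rho=C\e^N$.

If $N=0$, we take $\Phi=\Phi_1$ and remove the part of the shelf that lies behind the starting point:
\[
U=U_1-\e r,\qquad r=u_1^-(x)\,\eta_-\bigl(y-\varphi(0)/\e\bigr).
\]
The functions $u_1^-$ and $r$ do not depend on time, and $U|_{t=0}=U_0|_{t=0}+\e w_1|_{t=0}$. Each term of $\cN(U)-\cN(U_1)$ is a product containing $\e r$ or one of its derivatives. If it also contains $Q$ or a derivative of $Q$, it is $O(\e e^{-\kappa_0s})$ in $L^2$, since $\tau\le-\frac12s\min c$ on the support of $r$. Otherwise it has at least two factors of size $\e$, one of them differentiated in $y$, and it is $O(\e^2)$ in $L^2$. So \eqref{hyp} holds with $\rho=C\e$.

For a shift $\lambda$ in the variable $y$, with $\ell=\e\lambda$ small, define
\begin{equation}\label{W}
W=Q^\ell(\xi)+R(s,y-\lambda),\qquad \xi=\tau-\lambda,\qquad
Q^\ell=Q\bigl(\,\cdot\,;c,a_0(\varphi+\ell,t),b_0(\varphi+\ell,t)\bigr).
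\end{equation}
Thus the shifted profile is adapted to the coefficients at its new position. Let $f$ be the residual $\cN(W)$ computed with $\lambda$ held constant. Then
\begin{equation}\label{f}
\|f\|_0\le\rho\,\vartheta+C\e|\ell| .
\end{equation}
To see this, translate $y$ by $\lambda$. Then $f$ becomes $\cN^\ell(Q^\ell+R)$, where $\cN^\ell$ has the coefficients $a(x+\ell,t,\e)$ and $b(x+\ell,t,\e)$. At $\ell=0$ this is $\cN(U)$, so it suffices to show that the $\ell$-derivative is $O(\e)$ in $L^2$. The term $\cN^\ell(Q^\ell)$ is smooth in $(\e,\ell)$ with values in $\Go$, and it vanishes at $\e=0$ by \eqref{prof}. The mixed terms are products of a rapidly decreasing function with $R$ or its $y$-derivatives. Finally, $\p_\ell\cN^\ell(R)=a_xR_s+b_xR^2R_y$. By \eqref{hyp}, all three contributions are $O(\e)$.

In the next two subsections $Q,L,A_0$ refer to the profile $Q^\ell(\xi)$, and a dot denotes $d/ds$.

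\subsection{The estimate in the energy space}

\begin{lemma}\label{L3}
Let $u$ be a smooth solution, and suppose that $\e$ and $d_0=\|(u-U)|_{s=0}\|_1+\rho$ are small. As long as $u$ exists and $s\le T/\e$, there is a $C^1$ function $\lambda(s)$ such that $z=u-W$ satisfies
\[
\|z\|_1+|\ell|+|\dot\lambda|\le Cd_0,\qquad |\lambda(0)|\le Cd_0 .
\]
\end{lemma}

\begin{proof}
By \eqref{hyp} and \eqref{W},
\begin{equation}\label{Wl}
W_\lambda=-W_y+\e\,\p_\ell Q^\ell=-Q'+O_{H^2}(\e).
\end{equation}
So the $\lambda$-derivative of $\ip{u-W}{Q'}$ equals $\|Q'\|_0^2+O(\e+\|z\|_0)$. By the implicit function theorem, the condition $\ip{z}{Q'}=0$ defines $\lambda(s)$, with $|\lambda(0)|+\|z(0)\|_1\le Cd_0$, as long as $\|z\|_1+|\ell|$ stays below a fixed small constant. We prove the estimates under this assumption. For small $d_0$ they improve it, so they hold throughout by continuity.

\emph{Step 1: the equation for $z$.} Put
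\[
\Lambda(u)=c\,\cE(u)-\int\bigl(\tfrac1{12}bu^4+\tfrac12uu_y^2\bigr)dy,\qquad D=\p_s+c\,\p_y .
\]
Then \eqref{N} can be written as
\[
ADu=\p_y\Lambda'(u)-ca_yu+\tfrac13b_yu^3+\cN(u).
\]
When $\lambda$ depends on $s$, we have $\cN(W)=f+\dot\lambda AW_\lambda$. Subtracting the identities for $u$ and $W$ gives
\begin{equation}\label{Dz}
Dz=A^{-1}(P_y+e)-\dot\lambda W_\lambda,\qquad P=\Lambda'(u)-\Lambda'(W),\qquad \|e\|_0\le C\e\|z\|_1+\|f\|_0 .
\end{equation}
Let $\cL=\Lambda''(W)=-\p_y(c-W)\p_y+W_{yy}+ca-bW^2$. Then
\[
P-\cL z=-bWz^2-\tfrac13bz^3-\tfrac12z_y^2+(zz_y)_y .
\]
Since $L^1\subset H^{-1}$, we get $\|P-\cL z\|_{-1}\le C\|z\|_1^2$ and $\|P\|_{-1}\le C\|z\|_1$.

Now differentiate $\ip{z}{Q'}=0$, using \eqref{Wl}, \eqref{Dz} and $\|DQ'\|_0\le C(\e+|\dot\lambda|)$. This gives
\begin{equation}\label{ldot}
|\dot\lambda|\le C(\|z\|_1+\|f\|_0).
\end{equation}

\emph{Step 2: two almost conserved quantities.} Define
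\[
\cH=\Lambda(u)-\Lambda(W)-\ip{\Lambda'(W)}{z}
=\tfrac12\ip{\cL z}{z}-\int\bigl(\tfrac13bWz^3+\tfrac1{12}bz^4+\tfrac12zz_y^2\bigr)dy .
\]
Its variational derivatives with respect to $z$ and $W$ are $P$ and $P-\cL z$. We differentiate under the integral sign with $D$. The functions $Dc,Da,Db$ are $O(\e)$, and $DW=\dot\lambda W_\lambda+O_{H^1}(\e)$. Therefore
\[
\dot\cH=\ip{P}{A^{-1}P_y}+\ip{P}{A^{-1}e}-\dot\lambda\ip{z}{\cL W_\lambda}+O(\e\|z\|_1^2).
\]
Integration by parts shows that the first term equals $\frac12\int a_y(A^{-1}P)^2dy=O(\e\|z\|_1^2)$. The coefficients of $\cL-L$ are $O(\e(1+|\xi|))$ and $LQ'=0$, so \eqref{Wl} gives $\|\cL W_\lambda\|_0\le C\e$. With \eqref{ldot} we obtain
\begin{equation}\label{Hdot}
|\dot\cH|\le C\|z\|_1(\e\|z\|_1+\|f\|_0).
\end{equation}

Next let $\cJ=\cE(u)-\cE(W)$, and apply \eqref{en} to $u$ and to $W$. Since $\ip{AW_y}{W}=-\frac12\int a_yW^2dy$, formula \eqref{Wl} gives $\ip{AW_\lambda}{W}=O(\e)$. Hence
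\begin{equation}\label{Jdot}
|\dot\cJ|\le C(\e\|z\|_1+\|f\|_0).
\end{equation}
Also, by \eqref{hyp},
\begin{equation}\label{J}
\cJ=\ip{z}{A_0Q}+O\bigl(\e^{1/2}\|z\|_1+\|z\|_1^2\bigr).
\end{equation}

\emph{Step 3: coercivity.} Choose smooth cut-off functions $\chi_1,\chi_2$ of the variable $\e^{1/2}\xi$ with $\chi_1^2+\chi_2^2=1$. Let $\chi_1$ be supported in $|\xi|\le2\e^{-1/2}$ and $\chi_2$ in $|\xi|\ge\e^{-1/2}$. Then
\[
\ip{\cL z}{z}=\ip{\cL\chi_1z}{\chi_1z}+\ip{\cL\chi_2z}{\chi_2z}+O(\e\|z\|_0^2).
\]
On the support of $\chi_1$ the coefficients of $\cL-L$ are $O(\e^{1/2})$, so \eqref{coer} applies to $\chi_1z$. Replacing $\chi_1z$ by $z$ in its two scalar products costs $O(\e\|z\|_0)$. On the support of $\chi_2$ we have $|W|+|W_{yy}|\le C\e$ and $ca\ge c\gamma$, so $\cL$ is coercive there. Since $\ip{z}{Q'}=0$, we conclude that
\[
\ip{\cL z}{z}+K\ip{z}{A_0Q}^2\ge\kappa\|z\|_1^2 .
\]
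Together with \eqref{J}, this shows that $\mathcal Y=\cH+K\cJ^2+\ell^2$ is comparable to $\|z\|_1^2+\ell^2$.

\emph{Step 4: conclusion.} We have $\dot\ell=\e\dot\lambda$. So \eqref{f} and \eqref{ldot}--\eqref{Jdot} give
\[
|\dot{\mathcal Y}|\le C\vartheta(s)\,(\mathcal Y+\rho^2).
\]
Gronwall's lemma yields $\mathcal Y\le Cd_0^2$. The bound for $\dot\lambda$ follows from \eqref{ldot}.
\end{proof}

\subsection{The estimate of the slope}

\begin{lemma}\label{L4}
In the setting of Lemma~\ref{L3}, let $\zeta=z_y$ and $\omega=e^{-\kappa_0|\xi|}+\vartheta(s)$. Along every characteristic $\dot y=u(s,y)$,
\begin{equation}\label{ric}
\bigl|\dot\zeta+\tfrac12\zeta^2\bigr|\le C\omega\,(|\zeta|+d_0)+Cd_0^2,\qquad \int\omega\,ds\le C,
\end{equation}
where the integral is taken over the interval of existence in $[0;T/\e]$.
\end{lemma}

\begin{proof}
By the maximum principle, the Green function $\Gamma(y,y')$ of $A$ is bounded by $Ce^{-\sqrt\gamma|y-y'|}$. Integrating $\Gamma_{yy}=a\Gamma$ from infinity gives the same bound for $\Gamma_y$. From $A^{-1}\p_y=\p_yA^{-1}+A^{-1}a_yA^{-1}$ we get
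\[
\p_yA^{-1}\p_y=-1+\mathcal K,\qquad \mathcal K=aA^{-1}+\p_yA^{-1}a_yA^{-1}.
\]
The kernels of $\mathcal K$ and $\p_yA^{-1}$ are thus bounded by $Ce^{-\frac34\sqrt\gamma|y-y'|}$. Differentiating \eqref{nonloc} gives
\[
\begin{gathered}
u_{ys}+uu_{yy}+\tfrac12u_y^2=\mathcal B(u)+\p_yA^{-1}\cN(u),\\
\mathcal B(u)=-\tfrac12\mathcal K(u_y^2)-\p_yA^{-1}\bigl[(bu^2-au)u_y\bigr].
\end{gathered}
\]
Subtracting the same identity for $W$, we find
\[
\zeta_s+u\zeta_y+\tfrac12\zeta^2=-W_y\zeta-W_{yy}z+\mathcal B(u)-\mathcal B(W)-\p_yA^{-1}f-\dot\lambda W_{\lambda y}.
\]
The functions $W,W_y,W_{yy},W_{\lambda y}$ are $O(\omega)$. By \eqref{f}, $|\p_yA^{-1}f|\le C\|f\|_0\le C\vartheta d_0$. In $\mathcal B(u)-\mathcal B(W)$ the two kernels act on functions bounded by
\[
C\omega(|z|+|z_y|)+C(z^2+z_y^2).
\]
Since $\omega(y')\le e^{\kappa_0|y-y'|}\omega(y)$, the Cauchy--Schwarz inequality gives
\[
|\mathcal B(u)-\mathcal B(W)|\le C\omega\|z\|_1+C\|z\|_1^2 .
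\]
Lemma~\ref{L3} now yields the first inequality in \eqref{ric}.

Along a characteristic,
\[
\dot\xi=u-\Phi'-\dot\lambda=Q-c+O(\e+d_0)\le-\kappa .
\]
Hence $\int e^{-\kappa_0|\xi|}ds\le C$, and the second inequality follows.
\end{proof}

\subsection{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem~\ref{T2}]
1. We have $d_0\le Cd$ and $|\zeta(0)|_0\le Cd$. Fix a characteristic. As long as $\int_0^s|\zeta|\,ds'\le1$ on it, \eqref{ric} and Gronwall's lemma give
\[
|\zeta|\le C_1(d+d^2s).
\]
Let $\kappa=\min\{1,1/(4C_1)\}$. For $s\le\kappa/d$ we get $|\zeta|\le2C_1d$ and $\int_0^s|\zeta|\,ds'\le\frac12$. By continuity, these bounds hold for all $s\le\min\{T/\e,\kappa/d\}$ in the interval of existence. The characteristics cover the whole strip, so $|u|_1$ stays bounded and the solution exists up to that time.

We also have $|z|_1\le Cd$ and $|W-U(s,\cdot-\lambda)|_1\le C|\ell|$. This proves \eqref{track} for $N\ge1$. For $N=0$, use $|R|_1\le C\e$ and replace $\ell$ by $\ell+\e\varphi_1$. The bound in $|\cdot|_0$ requires only Lemma~\ref{L3}.

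2. Given a small $\theta>0$, choose $\psi\in C_c^\infty$ with $\psi'(0)=-1$ and $\|\psi\|_1\le\theta$. This is possible by rescaling a fixed function. If $K$ is large in terms of $\theta$, then $d_0\le\theta\delta+C\e\le2\theta\delta$. Let $n=-\zeta$ on the characteristic starting at $y=0$. Then $n(0)\ge\delta-Cd_0-C\e\ge\delta/2$.

By \eqref{ric} there is a constant $C_2$, independent of $\theta$, such that
\[
\dot n\ge\tfrac14n^2-C_2\,\omega n\qquad\text{whenever } n\ge C_2d_0 .
\]
While this holds, $m=n\exp(C_2\int_0^s\omega\,ds')$ satisfies $\dot m\ge\kappa m^2$ and $m\ge n\ge\kappa m$. In particular $n\ge\kappa\delta/2$, which exceeds $C_2d_0$ if $\theta$ is small. So the inequality persists, and the solution cannot remain smooth up to $s=2/(\kappa\delta)$. For large $K$ this time is less than $T/\e$. By Lemma~\ref{L3} the solution stays bounded, so its slope becomes unbounded.
\end{proof}

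\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T1}, there are $\e_n\downarrow0$ such that $\|U_{n+1}-U_n\|_n\le2^{-n}\e^{n-1}$ for $\e<\e_n$. Put
\[
u_0^\e=\Bigl[U_1+\sum_{n\ge1:\ \e<\e_n}(U_{n+1}-U_n)\Bigr]_{t=0}.
\]
Then $\|u_0^\e-U_N|_{t=0}\|_k=O(\e^N)$ for all $N,k$. Apply Theorem~\ref{T2} with any $N\ge2$, so that $d=O(\e^N)$. The solution $u=u^\e$ exists on $[0;T]$. A shift $\ell$ changes $U_N$ by $O(|\ell|/\e)$, so
\begin{equation}\label{low}
|u-U_N|_1=O(\e^{N-1})\qquad\text{for every }N\ge2 .
\end{equation}
The proof above also gives $\int|u_y|\,ds\le C$ along every characteristic.

For $k\ge2$, differentiating the equation $k-2$ times gives
\[
(\p_s+u\p_y+ku_y)\,\p_y^ku=\p_y^{k-2}(au_s+bu^2u_y)+\sum_{\substack{i+j=k+1\\ 2\le i,j\le k-1}}C_{ij}\,\p_y^iu\,\p_y^ju .
\]
By the kernel bounds and the commutation formula in the proof of Lemma~\ref{L4}, $A^{-1}$ and $A^{-1}\p_y$ are uniformly bounded on $W^{k-2,\infty}$. So by \eqref{nonloc} the right-hand side is bounded by a polynomial in $|u|_{k-1}$. Integrating along characteristics over $s\le T/\e$, we obtain by induction $|u|_k\le C_k\e^{-M_k}$, with $M_k$ depending only on $k$.

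The Landau--Kolmogorov inequality and \eqref{low} now give
\[
|u-U_{N'}|_k\le C|u-U_{N'}|_0^{1/2}\,|u-U_{N'}|_{2k}^{1/2}=O\bigl(\e^{(N'-1-M_{2k})/2}\bigr).
\]
Take $N'$ large and use $|U_{N'}-U_N|_k=O(\e^N)$.
\end{proof}

\subsection{Example}

Let $a=1$ and $b=2+\tanh x$. The first orthogonality condition of \cite{SBS} fails at every point. By Remark~\ref{glob}, Theorems~\ref{T1}--\ref{T3} nevertheless apply to negative solitons with any initial position, any initial speed and any $T$.

Take the soliton of \cite{SBS} as initial datum, $u_0=-3\cosh^{-2}(x/2\e)$. By Theorem~\ref{T2} with $N=0$, the solution is smooth on an interval independent of $\e$. There it stays $O(\e)$-close to a solitary wave whose position is within $O(\e)$ of the solution of \eqref{mod}. At $t=0$, equation \eqref{mod} gives $E'/E=18/7$, whereas motion according to \eqref{old} would give $E'/E=-3$. So the wave gains energy, and \eqref{old} does not describe its motion.

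\section{The asymptotic peakon-like solutions}

\subsection{The main term}

In this section $\varphi$ is a solution of \eqref{old}, so that $\mu=1$. The main term is that of \cite{SBS}:
\begin{equation}\label{peak}
Q=c\,q(\sqrt\alpha\,\tau),\qquad q(\tau)=\sinh^{-2}\bigl(|\tau|/2+\operatorname{arccoth}\sqrt2\,\bigr).
\end{equation}
We have $q(0)=1$, and for $\tau\ne0$
\[
q'^2=q^2+q^3,\qquad q''=q+\tfrac32q^2 .
\]
Taking $q$ as the variable of integration, we find
\[
E=\frac{8-2\sqrt2}5\,c^2\sqrt\alpha,\qquad \int Q^2=\frac{8-4\sqrt2}{3}\,\frac{c^2}{\sqrt\alpha},\qquad
\int Q^4=\frac{64-36\sqrt2}{35}\,\frac{c^4}{\sqrt\alpha}.
\]
The speed is no longer free, so \eqref{mod} is now a condition on the coefficients along the curve:
\begin{equation}\label{P}
\frac52\,\frac{\alpha'}{\alpha}-2\,\frac{\beta'}{\beta}
=\frac{5(3-\sqrt2)}{21}\,\frac{a_{0t}}{\alpha}+\frac{3(23-10\sqrt2)}{49}\,\frac{c\,b_{0x}}{\beta}.
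\end{equation}

\subsection{The higher terms of the asymptotics}

Let $v$ be continuous and piecewise smooth, with $v(t,0)=\Phi'(t)$. Then $\e v_t+(v-\Phi')v_\tau$ is continuous. So \eqref{R} is the sum of a piecewise smooth function and a multiple of the Dirac mass $\delta_{\rm D}(\tau)$. We therefore impose the crest conditions
\begin{equation}\label{crest}
v_j(t,0)=\varphi_j'(t).
\end{equation}
Under these conditions $\cR_j$ has the same structure. So has $F_j$, which is the value of $\cR_j$ for $v_j=0$, $\varphi_j=0$. Both can be paired with the continuous function $Q$. The equation $\cR_0=0$ holds across the crest, because $Q'^2$ has no jump.

\begin{lemma}\label{L5}
Let $F\in\cT$. On either half-line $\pm\tau\ge0$, the equation $\p_\tau Lv=F$ has a solution $v\in\cT$ with any prescribed smooth value $v(t,0)$.
\end{lemma}

\begin{proof}
Consider $\tau\ge0$. Since $\int_0^\infty Q'\,d\tau=-c\ne0$, there is a primitive $\Psi$ of $F$ with $\int_0^\infty\Psi Q'\,d\tau=0$. Because $c-Q$ vanishes at $\tau=0$, Green's formula gives
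\begin{equation}\label{green}
\int_0^\infty Q'\,Lv\,d\tau=0\qquad\text{for all }v\in\cT .
\end{equation}
Subtracting $L(\eta_+p^+)$ as in Lemma~\ref{L2}, we may therefore assume that $\Psi\in\Go$. The function $Q'$ has no zeros on $[0;\infty)$, and
\[
v(\tau)=Q'(\tau)\int_0^\tau\frac{1}{(c-Q)Q'^2}(\tau_1)\int_{\tau_1}^\infty\Psi Q'\,d\tau_2\,d\tau_1
\]
solves $Lv=\Psi$. It is smooth up to $\tau=0$, since the inner integral vanishes there and the zero of $c-Q$ is simple. It is rapidly decreasing with all its derivatives, since $e^{\sqrt\alpha\tau}Q'$ and its reciprocal are bounded with all their derivatives. Adding a multiple of $Q'$ gives the prescribed value at $\tau=0$.
\end{proof}

\begin{lemma}\label{L6}
Suppose that \eqref{crest} holds for all indices less than $j$, and that $\ip{F_j}{Q}=0$. Then, for any $\varphi_j$, the equation $\cR_j=0$ in the sense of distributions has a continuous solution satisfying \eqref{crest}, of the form
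\[
v_j=\widetilde v_j+\varphi_j'Y+\varphi_jZ .
\]
The functions $\widetilde v_j,Y,Z$ belong to $\cT$ piecewise and do not depend on $\varphi_j$. Moreover, $Y,Z$ are even and $\ip{A_0Y}{Q}>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L5} and reflection, we can solve for $\tau\ne0$ the equations
\[
\p_\tau L\widetilde v_j=F_j,\qquad \p_\tau(LY+A_0Q)=0,\qquad \p_\tau(LZ+g)=0,
\]
with $\widetilde v_j=Z=0$ and $Y=1$ at $\tau=0$, and with $Y,Z$ even. Then \eqref{crest} holds and $\cR_j=m(t)\delta_{\rm D}$ for some function $m$.

The bracket in \eqref{Rj} contains no Dirac mass, because $(Q-c)v_j'+(v_j-\varphi_j')Q'$ is continuous. It is orthogonal to $Q'$: for $Lv_j$ this follows from \eqref{green} on each half-line, and the other two terms are even. Pairing \eqref{Rj} with $Q$ gives $cm=\ip{F_j}{Q}=0$.

It remains to compute $\ip{A_0Y}{Q}$. By scaling we may take $c=\alpha=1$ and $\beta=6$. For $\tau\ne0$,
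\[
L1=1+q-\tfrac92q^2,\qquad Lq=\tfrac32q^2-2q^3,\qquad L(\tau q')=-2q+4q^3,\qquad A_0q=-\tfrac32q^2 .
\]
So we can take
\[
Y=-\tfrac12-\tfrac12q-\tfrac14\tau q'+\sqrt2\,|q'|,
\]
which satisfies $LY+A_0q=-\frac12$ for $\tau\neq0$ and $Y(0)=1$. As a distribution, $A_0q=2\sqrt2\,\delta_{\rm D}-\frac32q^2$. Hence
\[
\ip{A_0Y}{q}=2\sqrt2-\frac32\int q^2Y\,d\tau=\sqrt2+\frac34\int q^2\,d\tau+\frac58\int q^3\,d\tau>0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{T4}
Assume {\rm(H)}. Let $\varphi$ solve \eqref{old} on $[0;T]$, and let $Q$ be given by \eqref{peak}. The following statements are equivalent.
\begin{enumerate}
\item Relation \eqref{P} holds on $[0;T]$.
\item For every $N$, equation \eqref{vc} has a weak asymptotic peakon-like solution of order $N$ with main term $Q$ and phase $\varphi$.
\item There are functions $u^\e\in C([0;T];H^1)$, each Lipschitz in $(x,t)$, and functions $X_\e(t)$ such that, uniformly in $t$ as $\e\to0$,
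\[
X_\e\to\varphi,\qquad \Bigl\|u^\e-Q\Bigl(t,\frac{x-X_\e}{\e}\Bigr)\Bigr\|_1\to0,\qquad \|\cN(u^\e)\|_{-1}=o(\e).
\]
\end{enumerate}
In particular, if \eqref{P} fails, no family of exact Lipschitz weak solutions follows the profile \eqref{peak} in the sense of statement 3.
\end{theorem}

\begin{proof}
$1\Rightarrow2$. Relation \eqref{P} says that $\ip{F_1}{Q}=0$. The induction of Section~\ref{higher} uses only this, the representation \eqref{vj} with even $Y,Z$, and $\ip{A_0Y}{Q}\ne0$. Lemma~\ref{L6} supplies the last two facts. The parity argument for $j=1$ is unchanged. Indeed, $F_2$ is a function plus a Dirac mass for all values of $\varphi_1,\varphi_1',\varphi_1''$, so the same is true of its quadratic part, which is odd. We thus obtain all $v_j$ and $\varphi_j$, and Section~\ref{prolong} gives $u_j^\pm$.

By \eqref{crest}, the function \eqref{UN} equals $\Phi_N'$ exactly at $\tau=0$. So $\cN(U_N)$ is a piecewise smooth function plus a multiple of $\delta_{\rm D}(\tau)$. The function is $O(\e^{N+1})$ in $L^2$ by the proof of Theorem~\ref{T1}, applied on each half-line. The coefficient of $\delta_{\rm D}$ is smooth in $\e$, and it is $O(\e^{N+1})$ because $\cR_0=\dots=\cR_N=0$. Since $\delta_{\rm D}\in H^{-1}$, statement 2 follows.

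$2\Rightarrow3$. Take $u^\e=U_1$ and $X_\e=\Phi_1$. Then $\|U_1-Q\|_1=O(\e^{1/2})$.

$3\Rightarrow1$. We first check that \eqref{en} holds for $u=u^\e$. By \eqref{nonloc}, the function $V=u_s+uu_y$ is bounded in time with values in $H^1$, and $(u_y)_s+(u\,u_y)_y=V_y$. Since $u$ is Lipschitz, we may mollify this equation in $y$ and use Friedrichs' commutator lemma. This gives
\[
\frac d{ds}\,\frac12\int u_y^2\,dy=-\frac12\int u_y^3\,dy+\int u_yV_y\,dy .
\]
Adding the derivative of $\frac12\int au^2dy$, we get
\[
\frac{d}{ds}\cE(u)=\frac12\int a_su^2\,dy+\ip{AV}{u}-\frac12\int u_y^3\,dy-\int au^2u_y\,dy .
\]
Substituting $AV$ from \eqref{nonloc} yields \eqref{en}. In terms of the time $t$, it reads
\[
\cE(u^\e)\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\Bigl[\frac12\int a_t(u^\e)^2dy+\frac14\int b_x(u^\e)^4dy+\frac1\e\ip{\cN(u^\e)}{u^\e}\Bigr]dt .
\]
Letting $\e\to0$ gives the integrated form of \eqref{mod}, which is \eqref{P}.
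\end{proof}

\subsection{Example}

Let $a_0,b_0$ depend only on $x$. Then \eqref{P} becomes
\[
245\,a_0'b_0=(334-60\sqrt2)\,a_0b_0'
\]
along the path of the wave. So weak asymptotic peakon-like solutions of every order exist exactly when $a_0$ is a constant multiple of $b_0^{(334-60\sqrt2)/245}$ there. The higher coefficients $a_j,b_j$ are arbitrary. For $a=1$, $b=2+\tanh x$, no Lipschitz weak solution follows the peakon.

The condition imposed on the first peakon correction in \cite[Section 5.2]{SBS} reduces in the time-independent case to $45a_0'b_0=62a_0b_0'$. It is compatible with \eqref{P} only if both coefficients are constant along the path.

\section{Conclusions and discussions}

For smooth solitary waves of the vcmCH equation, the orthogonality conditions place no restriction on the medium. They determine the phase and its corrections. The resulting expansions describe exact solutions to every order, and the threshold for wave breaking near them has order $\e$. For peakons the speed is fixed by the medium, and exactly one condition remains, namely \eqref{P}.

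Three questions are not settled here. Under \eqref{P} we construct weak asymptotic peakon-like solutions but do not prove that exact ones exist. The argument of Section 4 does not apply to them, because $c-Q$ vanishes at the crest. Positive solitons with $\mu_*\le\mu<1$ are not covered. Finally, for an uncorrected soliton as initial datum we obtain a lifespan independent of $\e$, but we do not claim that it reaches a prescribed $T$.

\end{document}
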